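% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=\magstep1
\def\A{{\Cal A}}
\def\l{{\lambda}}
\def\e{{\varepsilon}}
\def\k{{\kappa}}
\def\t{{\tau}}
\def\w{{\omega}}
\def\afn{{\bold a}}
\def\bc{{\bold c}}
\def\zed{{\Bbb Z}}
\def\kyu{{\Bbb Q}}
\def\enn{{\Bbb N}}
\def\wh{\widehat}
\def\lan{{\langle}}
\def\ran{{\rangle}}

\topmatter
\title Asymptotic tabular algebras without the trace axiom \endtitle

\abstract
Green proved that a tabular algebra of finite rank is isomorphic over
$\kyu(v)$ to its asymptotic version, provided that it satisfies a degree
axiom and a trace axiom.  We show that the trace axiom follows from the
others, in any rank.  We then extend the isomorphism theorem, assuming only
that the asymptotic algebra has an identity.  In arbitrary rank one obtains
a dense embedding, defined over the integers.  If the table algebras
involved are locally finite, this becomes an isomorphism once a single monic
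polynomial is inverted.  Local finiteness cannot be weakened.
\endabstract
\endtopmatter

\document

\head Introduction \endhead

This paper determines which hypotheses are needed for a tabular algebra to
be isomorphic to its asymptotic version.  Tabular algebras were defined by
Green \cite{7}, who combined the table algebras of Arad and Blau \cite{1}
with the cellular algebras of Graham and Lehrer \cite{5}.  Such an algebra
$A$ is free over $\A = \zed[v, v^{-1}]$ and has finitely many layers, each
described by a finite set $M(\l)$ and a table algebra $\Gamma(\l)$.  It is
a ``tabular algebra with trace'' if it satisfies two more axioms: (A4),
which says when a structure constant has maximal degree, and (A5), which
asks for a trace with prescribed leading terms.  Green's main result
\cite{7, Theorem 3.2.4} states that if $A$ satisfies both axioms and has
finite rank, then its asymptotic algebra $A^\infty$ satisfies
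$$
A^\infty \cong \bigoplus_\l M_{|M(\l)|}(\Gamma(\l)), \qquad
\kyu(v) \otimes_\A A \cong \kyu(v) \otimes_\zed A^\infty .
$$
We treat the three hypotheses in turn.

The trace axiom can be deleted.  In finite or infinite rank, (A4) implies
(A5), and the trace is given by an explicit formula (Theorem 2.2.1).  Traces
have previously been constructed family by family
\cite{7, Theorems 4.3.5, 5.2.5, 6.4.8}, \cite{8, Theorem 3.2.3}, and (A5)
is retained as an axiom in \cite{8, 9}.  Our formula extends the one used in
\cite{7, \S4.3} for Temperley--Lieb algebras of type $ADE$.  We also show
that, up to a unitriangular change of basis, the two axioms together amount
to a condition on the leading terms of finitely many Gram matrices
(Theorem 2.3.2).

Axiom (A4) can be replaced by the condition that $A^\infty$ has an identity,
which is clearly necessary for the first isomorphism above.  Under this
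condition alone, $A$ embeds densely in $A^\infty((v^{-1}))$.  If the table
algebras are locally finite, then inverting one monic polynomial in $v$
makes the embedding an isomorphism.  Green's theorem therefore holds over
$K(v)$ for every field $K$, and in infinite rank (Theorem 3.2.2).  In the
locally finite case, a trace that makes the basis almost orthonormal is also
enough, with no degree axiom (Theorem 3.4.1).

The finite rank hypothesis cannot simply be dropped, and local finiteness is
its exact replacement.  Every table algebra that is not locally finite
occurs in a tabular algebra with trace for which the second isomorphism
fails over all extension fields of $\kyu(v)$ (Theorem 3.3.1).

Several of our tools come from earlier work.  The homomorphism to the
asymptotic algebra is Lusztig's \cite{13}.  He proved that it becomes an
isomorphism after completion for affine Hecke algebras \cite{12}, and a
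completed version for tabular algebras with trace is announced without
details in \cite{7, Remark 3.2.5}.  Describing a layer as a matrix ring
twisted by a Gram matrix is standard \cite{11}.  For commutative layers,
Carvalho, Koenig, Lomp and Shalile \cite{2} obtain an embedding from regular
Gram determinants and an isomorphism from invertible ones.  Our degree
bounds on cell representations are modelled on the balanced representations
of Geck \cite{4} and of Guilhot and Parkinson \cite{10}.  Theorem 3.3.1
adapts an argument of Formanek \cite{3} for group rings.

In \S4 we apply the results to partition algebras, affine Temperley--Lieb
algebras and sub-tabular algebras.

\head 1. Preliminaries \endhead

We first recall the axioms from \cite{7, \S1}, and then put them in matrix
form.

\subhead 1.1 Table algebras and tabular algebras \endsubhead

\definition{Definition 1.1.1}
A {\it table algebra} is a ring $\Gamma$ with a $\zed$-basis $B \ni 1$
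having nonnegative structure constants, and an involutory anti-automorphism
$b \mapsto \overline b$ preserving $B$, such that
$$
\k(b'', bb') = \k(b, b''\overline{b'}) \qquad (b, b', b'' \in B).
$$
Here $\k(b, g)$ is the coefficient of $b$ in $g$.  A subset of $B$ is
{\it closed} if it contains $1$, is stable under the involution and spans a
subring.  We call $\Gamma$ {\it locally finite} if every finite subset of
$B$ lies in a finite closed subset.
\enddefinition

These are the normalized table algebras of \cite{7}.  Locally finite
examples of infinite rank include the group rings of infinite locally finite
groups and the character rings of infinite profinite groups.

The displayed identity gives $\k(1, b\overline{b'}) = \delta_{b, b'}$, so
$\k(1, -)$ is a trace.  It also shows that if $\Gamma^0$ is spanned by a
closed subset, then the other basis elements span a $\Gamma^0$-bimodule.
The projection $\Gamma \to \Gamma^0$ is thus a bimodule map.  Applying it to
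an inverse gives the following.

\proclaim{Lemma 1.1.2}
Let $R$ be a commutative ring.  An element of $M_n(R \otimes \Gamma^0)$ that
is a unit of $M_n(R \otimes \Gamma)$ is a unit of $M_n(R \otimes \Gamma^0)$.
\qed
\endproclaim

We write the product of a tabular algebra as $\circ$, reserving
juxtaposition for matrix multiplication.

\definition{Definition 1.1.3}
A {\it tabular algebra} is an associative $\A$-algebra $(A, \circ)$ with the
following data.

\item{(A1)}{There is a finite poset $\Lambda$, with pairwise disjoint
nonempty finite sets $M(\l)$ and table algebras $(\Gamma(\l), B(\l))$ for
$\l \in \Lambda$.  The algebra has an $\A$-basis $\coprod_\l \bc_\l$, where
$\bc_\l$ consists of distinct elements $C_{S,T}^b$ for $S, T \in M(\l)$ and
$b \in B(\l)$.  The basis contains orthogonal idempotents $1_\e$ such that
each basis element $X$ equals $1_\e \circ X \circ 1_{\e'}$ for some
$\e, \e'$.}

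\item{(A2)}{The $\A$-linear map
$* : C_{S,T}^b \mapsto C_{T,S}^{\overline b}$ is an anti-automorphism.}

\item{(A3)}{Extend the notation $C_{S,T}^g$ linearly in $g$, and let
$A(<\l)$ be the span of the $\bc_\mu$ with $\mu < \l$.  For $x \in A$ there
are elements $r_x(S', S) \in \Gamma(\l)[v, v^{-1}]$, independent of $T$ and
$g$, such that
$$
x \circ C_{S,T}^g \in \sum_{S' \in M(\l)} C_{S',T}^{r_x(S',S)g} + A(<\l).
$$}
\enddefinition

The letters $X, Y, Z$ will denote basis elements.  Write
$X \circ Y = \sum_Z g_{X,Y,Z} Z$, and let $\afn(Z)$ be the supremum over
$X$ and $Y$ of $\deg g_{X,Y,Z}$, where $\deg 0 = -\infty$.

\definition{Definition 1.1.4}
A {\it tabular algebra with trace} is a tabular algebra that satisfies the
next two axioms.

\item{(A4)}{We have $\deg g_{X,Y,Z} = \afn(Z)$ exactly when
$X = C_{S,T}^b$, $Y = C_{T,U}^{b'}$ and $Z = C_{S,U}^{b''}$ with
$\k(b'', bb') \ne 0$.  If in addition $b = b' = b'' = 1$, then $g_{X,Y,Z}$
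has leading coefficient $1$.}

\item{(A5)}{There is an $\A$-linear map $\t : A \to \A$ with
$\t(x \circ y) = \t(y \circ x)$ and $\t(x^*) = \t(x)$ such that, modulo
$v^{-1}\zed[v^{-1}]$, the value $\t(v^{\afn(X)}X)$ is $1$ if $X$ has the
form $C_{S,S}^1$, and $0$ otherwise.}
\enddefinition

\subhead 1.2 Gram matrices and Lusztig's homomorphism \endsubhead

Let $J_\l$ be the ring of $M(\l) \times M(\l)$ matrices over $\Gamma(\l)$,
with identity $I_\l$.  Put $J = \bigoplus_\l J_\l$ and $I = \sum_\l I_\l$.
We use the rings
$$
J^- = J[v^{-1}] \ \subset\ \A J = J[v, v^{-1}] \ \subset\
\wh J = J((v^{-1})),
$$
and the same notation for $J_\l$.  The last ring consists of the series
$\sum_{i \le d} x_i v^i$ with $x_i \in J$, and is the completion of $\A J$
with respect to degree.  We put $\wh\A = \zed((v^{-1}))$.  In all these
rings,
$$
x \equiv y \quad \text{means} \quad \deg(x - y) < 0 .
$$
The component of $x$ in $\wh J_\l$ is written $x_\l$.

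We identify $A$ with $\A J$ as an $\A$-module by
$C_{S,T}^b = e_{S,T} \otimes b$, where $e_{S,T}$ is a matrix unit.  This
module then has two products, $x \circ y$ and $xy$, and $*$ reverses both.
Let $t(x)$ be the sum of the coefficients in $x$ of the elements
$C_{S,S}^1$.  Then $t$ is a $*$-invariant trace on $\wh J$, and
$t(XY^*) = \delta_{X,Y}$.

\definition{Definition 1.2.1}
For $x \in A$, put $\Phi_\l(x) = (x \circ I_\l)_\l$ and
$\Phi(x) = \sum_\l \Phi_\l(x)$.  The {\it Gram matrix} of $\l$ is
$G_\l = \Phi_\l(I_\l) \in \A J_\l$, and its entries are written
$\lan T, U \ran$.  We call $G_\l$ {\it monic} if its leading coefficient
is $I_\l$.
\enddefinition

The next lemma is essentially contained in \cite{7, \S2.2} and
\cite{9, \S2.1}.  We give the proof to show that it needs only (A1)--(A3).

\proclaim{Lemma 1.2.2}
Let $A$ be a tabular algebra and let $x \in A$.
\item{\rm (i)}{We have $(x \circ y)_\l = \Phi_\l(x)y$ for $y \in \A J_\l$,
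and $\Phi : (A, \circ) \to \A J$ is a homomorphism.}
\item{\rm (ii)}{We have $G_\l^* = G_\l$.  If $x \in \A J_\mu$, then
$\Phi_\mu(x) = xG_\mu$, and $\Phi_\l(x) = 0$ unless $\l \le \mu$.}
\item{\rm (iii)}{We have $G_\l \Phi_\l(x) = \Phi_\l(x^*)^* G_\l$.}
\item{\rm (iv)}{The matrix $\Phi_\l(1_\e)$ is diagonal.  Its $(S,S)$ entry
is $1$ if $1_\e \circ C_{S,T}^b = C_{S,T}^b$, and $0$ otherwise.}
\endproclaim

\demo{Proof}
Axiom (A3) says that $\Phi_\l(x)$ is the matrix $(r_x(S',S))$, and gives the
formula in (i).  By (A2) and (A3), $A(<\l)$ and $A(<\l) + \A J_\l$ are
ideals.  Associativity now shows that $\Phi_\l$ is multiplicative.

Applying $*$ to (i) gives $(y \circ x)_\l = y\Phi_\l(x^*)^*$ for
$y \in \A J_\l$.  Taking $x = I_\l$, we get $\Phi_\l(y) = yG_\l^*$, and then
$y = I_\l$ gives $G_\l^* = G_\l$.  The last claim of (ii) holds because
$A(<\mu) + \A J_\mu$ is an ideal.

For (iii), compute $(I_\l \circ x \circ I_\l)_\l$ in two ways.  Part (iv)
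follows from (i), since (A1) implies that $1_\e \circ X$ is $X$ or $0$.
\qed\enddemo

Thus $\Phi$ is triangular with respect to $\Lambda$, and its diagonal blocks
are the maps $x \mapsto xG_\l$.  Also $(x \circ y)_\l = xG_\l y$ for
$x, y \in \A J_\l$.

\head 2. The trace axiom \endhead

In \S2 we show that (A5) is redundant, and we find when a change of basis
will produce (A4).  There is no restriction on the rank.

\subhead 2.1 A reformulation of axiom (A4) \endsubhead

To a function $a : \Lambda \to \zed$ we attach the central unit
$\w = \sum_\l v^{a(\l)} I_\l$ of $\A J$.

\proclaim{Proposition 2.1.1}
For a tabular algebra $A$ and a function $a$, the following are equivalent.
\item{\rm (a)}{Axiom {\rm (A4)} holds, and $\afn(X) = a(\l)$ for all $\l$
and all $X \in \bc_\l$.}
\item{\rm (b)}{We have $\w^{-1}(x \circ y) \equiv xy$ for all
$x, y \in J^-$.}
\item{\rm (c)}{We have $\w^{-1}\Phi(x) \equiv x$ and
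$\w^{-2}\Phi(\w x) \equiv x$ for all $x \in J^-$.}

\noindent
If {\rm (A4)} holds, then each $G_\l$ is monic and these conditions hold for
$a(\l) = \deg G_\l$.
\endproclaim

\demo{Proof}
We begin with the last assertion (compare
\cite{7, Lemma 2.2.3, Proposition 2.3.1}).  Assume (A4) and fix
$S \in M(\l)$.  The coefficient of $C_{S,S}^1$ in
$C_{S,T}^1 \circ C_{U,S}^{\overline b}$ is
$\k(1, \lan T,U \ran \overline b) = \k(b, \lan T,U \ran)$.  By (A4), this
has leading term $v^{\afn(C_{S,S}^1)}$ if $T = U$ and $b = 1$, and has
smaller degree otherwise.  So $G_\l$ is monic.  It follows that
$X = C_{T,U}^b$ occurs in $C_{T,T}^1 \circ X$ with a coefficient of degree
$\deg G_\l$, and (A4) gives $\afn(X) = \deg G_\l$.

Assume (a).  If $X, Y, Z$ all lie in $\bc_\l$, then $g_{X,Y,Z}$ is the
coefficient of $Z$ in $XG_\l Y$, where $G_\l$ is monic of degree $a(\l)$.
For any other triple, $\deg g_{X,Y,Z} < \afn(Z)$ and $Z$ does not occur in
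$XY$.  This proves (b) for basis elements, and hence in general.

Conversely, (b) says that for $Z \in \bc_\l$ we have
$\deg g_{X,Y,Z} \le a(\l)$, and that the coefficient of $v^{a(\l)}$ in
$g_{X,Y,Z}$ is the coefficient of $Z$ in $XY$.  Every $Z$ occurs in some
$XY$, so (a) follows.

Now define $\A$-linear maps $P(x) = \w^{-1}\Phi(x)$ and
$Q(x) = \w^{-2}\Phi(\w x)$.  As $\Phi$ is a homomorphism,
$$
Q(\w^{-1}(x \circ y)) = P(x)P(y). \tag 1
$$
Assume (b), and let $x \in J^-$.  Then
$P(x) = \sum_\l \w^{-1}(x \circ I_\l)_\l \equiv x$.  Since
$Q(x) = \w^{-1}P(\w x)$ and $\Lambda$ is finite, the number
$$
m = \sup \{ \deg Q(x) : x \in J^- \}
$$
is finite.  By (b) we can write $x = \w^{-1}(x \circ I) + v^{-1}x'$ with
$x' \in J^-$.  Then (1) gives
$$
Q(x) = P(x)P(I) + v^{-1}Q(x').
$$
Hence $m \le \max(0, m-1)$, which forces $m \le 0$.  The same equation now
shows that $Q(x) \equiv P(x)P(I) \equiv x$, proving (c).

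Finally, assume (c).  Then $Q$ preserves degrees and leading coefficients.
For $x, y \in J^-$, the right hand side of (1) lies in $J^-$ and is
congruent to $xy$.  The same is therefore true of $\w^{-1}(x \circ y)$,
which proves (b).
\qed\enddemo

\remark{Remark 2.1.2}
The second congruence in (c) would be immediate from the first if $\l < \mu$
implied $a(\l) \ge a(\mu)$, as it does in the familiar examples.  The axioms
do not imply this.  Consider the commutative algebra with basis $1, X, Y$
and
$$
X \circ X = v^3X + (v^{-2} - v)Y, \qquad X \circ Y = Y, \qquad
Y \circ Y = v^2Y .
$$
It is tabular and satisfies (A4).  The cell of $Y$ lies below that of $X$,
but $\afn(Y) = 2$ and $\afn(X) = 3$.
\endremark

\subhead 2.2 Construction of the trace \endsubhead

\proclaim{Theorem 2.2.1}
Every tabular algebra satisfying {\rm (A4)} is a tabular algebra with trace.
A trace satisfying {\rm (A5)} is given by
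$$
\t(x) = \sum_{\l \in \Lambda} v^{-2a(\l)}
\sum_{S \in M(\l)} \k(1, r_x(S,S)),
$$
where $a(\l)$ is the value of $\afn$ on $\bc_\l$.
\endproclaim

\demo{Proof}
The formula reads $\t(x) = t(\w^{-2}\Phi(x))$.  This takes values in $\A$,
and is a trace because $\Phi$ is a homomorphism and $\w$ is central.  Being
monic, $G_\l$ is invertible in $\wh J_\l$.  Lemma 1.2.2 (iii) then gives
$$
t(\Phi_\l(x^*)) = t(\Phi_\l(x^*)^*) = t(G_\l \Phi_\l(x) G_\l^{-1})
= t(\Phi_\l(x)),
$$
so $\t(x^*) = \t(x)$.  Lastly, Proposition 2.1.1 (c) shows that
$$
\t(v^{\afn(X)}X) = t(\w^{-2}\Phi(\w X)) \equiv t(X),
$$
which is the congruence in (A5).
\qed\enddemo

There is no converse.  The algebra $\A[Y]/(Y^2)$ with basis $1, Y$ satisfies
(A5) with $\t(1) = \t(Y) = 1$, but it does not satisfy (A4).

\subhead 2.3 Changing the basis \endsubhead

\definition{Definition 2.3.1}
A {\it modification} of the tabular basis assigns to each $X \in \bc_\l$ an
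element $X' \in X + A(<\l)$, in such a way that $(1_\e)' = 1_\e$,
$(X^*)' = (X')^*$, and $X' = 1_\e \circ X' \circ 1_{\e'}$ whenever
$X = 1_\e \circ X \circ 1_{\e'}$.
\enddefinition

A modification is again a tabular basis.  It has the same elements
$r_x(S',S)$, and hence the same homomorphism $\Phi$ and the same Gram
matrices.

\proclaim{Theorem 2.3.2}
A tabular algebra has a modification making it a tabular algebra with trace
if and only if
\item{\rm (i)}{each $G_\l$ is monic, and}
\item{\rm (ii)}{$\deg G_\l > 0$ whenever $\Phi_\l(1_\e) \ne 0$ for some
$1_\e \notin \bc_\l$.}
\endproclaim

\demo{Proof}
Condition (i) is necessary by Proposition 2.1.1, so we assume it and put
$a(\l) = \deg G_\l$.  By Theorem 2.2.1, Proposition 2.1.1 (c) and
Lemma 1.2.2 (ii), a modification has the required property exactly when
$$
\deg \Phi_\l(X') < \min(a(\l), \, 2a(\l) - a(\mu))
\qquad (X \in \bc_\mu, \ \l < \mu). \tag 2
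$$

Suppose that $1_\e \in \bc_\mu$.  The matrix $\Phi_\mu(1_\e) = 1_\e G_\mu$
has degree $a(\mu)$ and leading coefficient $1_\e$.  By Lemma 1.2.2 (iv),
$a(\mu) = 0$ and $1_\e$ has the form $C_{S,S}^1$.  In particular,
$1_\e^* = 1_\e$.  A nonzero matrix $\Phi_\l(1_\e)$ has degree $0$, so the
conditions (2) for the elements $1_\e$ are together equivalent to (ii).

It remains to arrange (2) for the other basis elements.  Choose $N \ge 0$
with $N \ge a(\mu) - a(\l)$ whenever $\l < \mu$.  For $z \in \wh J$, let
$\lfloor z \rfloor \in \A J$ be obtained by discarding the terms of degree
less than $-N$.  Define $\pi_\l : A \to A$ by
$$
\pi_\l(x) = x - \lfloor \Phi_\l(x)G_\l^{-1} \rfloor .
$$
The subtracted element lies in $\A J_\l$.  By Lemma 1.2.2 (ii),
$\deg \Phi_\l(\pi_\l(x)) < a(\l) - N$, and
$\Phi_\nu(\pi_\l(x)) = \Phi_\nu(x)$ unless $\nu \le \l$.

By Lemma 1.2.2 (iii), $\pi_\l$ commutes with $*$.  If $x = 1_\e \circ x$,
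then the subtracted element is fixed by left multiplication by
$\Phi_\l(1_\e)$, so it lies in $1_\e \circ A$ by Lemma 1.2.2 (iv).  Hence
$\pi_\l$ preserves $1_\e \circ A$ and, by symmetry, $A \circ 1_\e$.

For each $\mu$, list the elements below $\mu$ as $\l_1, \ldots, \l_s$, so
that $\l_i > \l_j$ implies $i < j$.  If $X \in \bc_\mu$ is not one of the
$1_\e$, put $X' = \pi_{\l_s} \cdots \pi_{\l_1}(X)$.  This defines a
modification.  It satisfies $\deg \Phi_\l(X') < a(\l) - N$ for all
$\l < \mu$, which implies (2).
\qed\enddemo

\head 3. Asymptotic algebras \endhead

We now drop both (A4) and (A5).

\subhead 3.1 The asymptotic algebra of a tabular algebra \endsubhead

For $T \in M(\l)$, let $a(T)$ be the largest degree in row $T$ of $G_\l$, or
$0$ if that row vanishes.  Except that we allow negative values, this is
Lusztig's $\afn$-function, as recalled in \cite{7, \S3.1}, evaluated at
$C_{S,T}^1$.  Let $D_\l$ be the diagonal matrix with entries $v^{a(T)}$.
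Then $G_\l = D_\l H_\l$ with $H_\l \in J_\l^-$.  We write $u_\l \in J_\l$
for the constant term of $H_\l$.

The elements $v^{-a(T)}C_{S,T}^b$ span $A_\l^- = J_\l^- D_\l^{-1}$ over
$\zed[v^{-1}]$.  This lattice is closed under the product of the layer,
since
$$
(xD_\l^{-1})\, G_\l\, (yD_\l^{-1}) = (xH_\l y)D_\l^{-1}.
$$

\definition{Definition 3.1.1}
Put $A_\l^\infty = A_\l^- / v^{-1}A_\l^-$ and
$A^\infty = \bigoplus_\l A_\l^\infty$.  Thus $A_\l^\infty$ is the group
$J_\l$ with the product $(x, y) \mapsto xu_\l y$.  We call $A$
{\it asymptotically unital} if $A^\infty$ has an identity.
\enddefinition

If (A4) holds, then $D_\l = v^{a(\l)}I_\l$ and $u_\l = I_\l$ by
Proposition 2.1.1.  In that case $A^\infty$ is the ring defined in
\cite{7, \S3.2}, and $A$ is asymptotically unital.

\proclaim{Lemma 3.1.2}
The following are equivalent: {\rm (a)} $A_\l^\infty \cong J_\l$;
{\rm (b)} $A_\l^\infty$ has an identity; {\rm (c)} $u_\l$ is a unit of
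$J_\l$.  They imply that $G_\l$ is a unit of $\wh J_\l$.
\endproclaim

\demo{Proof}
Clearly (a) implies (b).  An identity $e$ satisfies
$eu_\l I_\l = I_\l = I_\l u_\l e$, which gives (c).  If (c) holds, then
$x \mapsto xu_\l$ is an isomorphism $A_\l^\infty \to J_\l$, and $H_\l$ is a
unit of $J_\l[[v^{-1}]]$.
\qed\enddemo

\subhead 3.2 The isomorphism theorem \endsubhead

For a commutative $\A$-algebra $R$, let
$\Phi_R : R \otimes_\A A \to R \otimes_\zed J$ be the map induced by $\Phi$.

\proclaim{Lemma 3.2.1}
For any tabular algebra, the following are equivalent:
{\rm (a)} $\Phi_R$ is an isomorphism;
{\rm (b)} the image of $\Phi_R$ contains every $I_\l$;
{\rm (c)} each $G_\l$ is a unit of $R \otimes J_\l$.
\endproclaim

\demo{Proof}
By triangularity (c) implies (a), and (a) implies (b).  Assume (b), and
suppose inductively that $G_\mu$ is a unit for all $\mu > \l$.  Let
$\Phi_R(x) = I_\l$.  If $x_\mu \ne 0$ for some $\mu > \l$, then a maximal
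such $\mu$ has $\Phi_\mu(x) = x_\mu G_\mu \ne 0$, a contradiction.  So
$I_\l = \Phi_\l(x) = x_\l G_\l$.  Applying $*$ shows that $G_\l$ also has a
right inverse.
\qed\enddemo

\proclaim{Theorem 3.2.2}
Let $A$ be an asymptotically unital tabular algebra of arbitrary rank; for
instance, let $A$ satisfy {\rm (A4)}.
\item{\rm (i)}{We have
$A^\infty \cong J = \bigoplus_\l M_{|M(\l)|}(\Gamma(\l))$, and $\Phi$ embeds
$A$ as a dense subalgebra of $\wh J \cong A^\infty((v^{-1}))$.  If the
degrees of the structure constants are bounded above, as they are under
{\rm (A4)}, then $\Phi$ extends to an algebra isomorphism from the
completion of $A$ onto $\wh J$.}
\item{\rm (ii)}{Suppose that each $\Gamma(\l)$ is locally finite.  There is
a monic polynomial $\Delta \in \zed[v]$ such that, for every commutative
$\A$-algebra $R$, the map $\Phi_R$ is an isomorphism if and only if $\Delta$
is a unit of $R$.  In particular, for every field $K$,
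$$
K(v) \otimes_\A A \cong K(v) \otimes_\zed A^\infty \cong
\bigoplus_\l M_{|M(\l)|}(K(v) \otimes_\zed \Gamma(\l)).
$$}
\item{\rm (iii)}{Let $F$ be a field containing $\kyu(v)$, and suppose that
each $F \otimes \Gamma(\l)$ has finitely many central idempotents.  Then
$F \otimes_\A A$ and $F \otimes_\zed A^\infty$ are isomorphic as rings if
and only if each $G_\l$ is a unit of $F \otimes J_\l$.}
\endproclaim

\demo{Proof}
By Lemma 3.1.2, $A^\infty \cong J$ and each $G_\l$ is a unit of $\wh J_\l$.
The diagonal blocks of $\Phi$ are therefore injective, and so is $\Phi$.
Suppose that the closure of $\Phi(A)$ contains $\wh J_\l$ for all
$\l < \mu$.  By Lemma 1.2.2 (ii) it contains $(\A J_\mu)G_\mu$, which is
dense in $\wh J_\mu$.  Density follows by induction.

If the degrees of the structure constants are bounded, then $\circ$ and
$\Phi$ raise degrees by a bounded amount, so they extend continuously to the
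completion.  The extension of $\Phi$ is triangular, and its diagonal blocks
$x \mapsto xG_\l$ are bijections of $\wh J_\l$.  This proves (i).

For (ii), choose a finite closed subset of $B(\l)$ containing every basis
element that occurs in $G_\l$.  Let $J_\l^0 \subseteq J_\l$ be the ring of
matrices over its span.  For $z \in \A J_\l^0$, let $\rho(z)$ be right
multiplication by $z$ on $\A J_\l^0$, which is a free $\A$-module of finite
rank.  Put
$$
\Delta_\l = \det \rho(G_\l) = \det \rho(D_\l) \det \rho(H_\l).
$$
The first factor is a power of $v$.  The second lies in $\zed[v^{-1}]$ and
has constant term $\det \rho(u_\l)$.  This term is $\pm 1$, because $u_\l$
is a unit of $J_\l^0$ by Lemma 1.1.2.  Hence
$\Delta = \pm v^s \prod_\l \Delta_\l$ is a monic polynomial for a suitable
sign and integer $s$.

By Lemma 1.1.2 again, $G_\l$ is a unit of $R \otimes J_\l$ if and only if it
is a unit of $R \otimes J_\l^0$.  This happens if and only if $\Delta_\l$ is
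a unit of $R$.  Now apply Lemma 3.2.1, noting that a monic polynomial is
nonzero in $K(v)$.

In (iii), the ``if'' part is Lemma 3.2.1.  For the converse, $F$ is flat
over $\A$, so $\Phi_F$ is injective and $G_\l$ is not a zero divisor in
$F \otimes J_\l$.  Let $z$ be central in $F \otimes A$.  Then $\Phi_\l(z)$
commutes with $xG_\l = \Phi_\l(x)$ for every $x \in F \otimes J_\l$, and in
particular with $G_\l$.  Thus
$$
\Phi_\l(z)xG_\l = xG_\l\Phi_\l(z) = x\Phi_\l(z)G_\l,
$$
and cancelling $G_\l$ shows that $\Phi_\l(z)$ is central.  So $\Phi_F$ maps
the central idempotents of $F \otimes A$ injectively to those of
$F \otimes J$.  If the two rings are isomorphic, these sets have the same
finite size.  The image of $\Phi_F$ then contains every $I_\l$, and
Lemma 3.2.1 applies.
\qed\enddemo

\subhead 3.3 Necessity of local finiteness \endsubhead

We write $[2] = v + v^{-1}$.

\proclaim{Theorem 3.3.1}
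Let $(\Gamma, B)$ be a table algebra that is not locally finite.  There is a
tabular algebra with trace $A$, whose table algebras are $\zed$ and $\Gamma$
and whose structure constants lie in $\enn[v, v^{-1}]$, such that the
$F$-algebras $F \otimes_\A A$ and $F \otimes_\zed A^\infty$ are not
isomorphic for any field $F \supseteq \kyu(v)$.
\endproclaim

\demo{Proof}
Choose a finite subset of $B$ that is stable under the involution and lies
in no finite closed subset, and let $z = \overline z$ be the sum of its
elements.  By positivity, the basis elements occurring in the powers of $z$
form a closed subset, which must be infinite.

We claim that $[2] + z$ has no right inverse in $F \otimes \Gamma$.  If it
had one, then applying a $\kyu(v)$-linear projection $F \to \kyu(v)$ would
give one in $\kyu(v) \otimes \Gamma$.  Since
$\kyu((v^{-1})) = \kyu(([2]^{-1}))$, this ring embeds in
$(\kyu \otimes \Gamma)(([2]^{-1}))$.  There the inverse of $[2] + z$ is
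$\sum_{n \ge 0} (-z)^n [2]^{-n-1}$, which involves infinitely many elements
of $B$.  It therefore does not lie in $\kyu(v) \otimes \Gamma$, proving the
claim.

Let $\Lambda = \{0 < 1\}$, $J_0 = M_2(\Gamma)$, $J_1 = \zed$ and
$G = ([2] + z)I_0$.  Give $\A J_0$ the product $x \circ y = xGy$, and form
$A$ by adjoining $I_1$ as an identity.  This is a tabular algebra with
structure constants in $\enn[v, v^{-1}]$.  Proposition 2.1.1 (b) holds with
$a(0) = 1$ and $a(1) = 0$, so $A$ is a tabular algebra with trace by
Theorem 2.2.1.

The algebra $F \otimes A^\infty \cong F \times M_2(F \otimes \Gamma)$ has a
one-dimensional left ideal.  Suppose that $F \otimes A$ has one, spanned by
$cI_1 + y$ with $c \in F$ and $y \in F \otimes J_0$.  For
$x \in F \otimes J_0$ we have
$$
x \circ (cI_1 + y) = x(cI_0 + Gy).
$$
So the left ideal of $F \otimes J_0$ generated by $cI_0 + Gy$ has dimension
at most $1$.  It is a module for $M_2(F)$, and must therefore be zero.  Thus
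$Gy = -cI_0$.  If $c = 0$ then $y = 0$, as $G$ is not a zero divisor, and
this is impossible.  So $c \ne 0$ and $[2] + z$ has a right inverse,
contrary to the claim.
\qed\enddemo

\subhead 3.4 A trace in place of the degree axiom \endsubhead

We say that an $\A$-linear trace $\t : A \to \wh\A$ makes the basis
{\it almost orthonormal} if $\t(X \circ Y^*) \equiv \delta_{X,Y}$ for all
$X$ and $Y$.  Equivalently,
$$
\t(x \circ y) \equiv t(xy) \qquad (x, y \in J^-). \tag 3
$$
Green deduces this property from (A4) and (A5) in \cite{7, Theorem 2.2.5}.
It turns out to be enough by itself.

\proclaim{Theorem 3.4.1}
Let $A$ be a tabular algebra whose table algebras are locally finite.  The
following are equivalent.
\item{\rm (a)}{Some trace makes the basis almost orthonormal.}
\item{\rm (b)}{The leading coefficient of each $G_\l$ is a central unit of
$J_\l$, and $\deg \Phi_\l(X) < \deg G_\l$ for all $X \notin \bc_\l$.}

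\noindent
When they hold, $A$ is asymptotically unital and Theorem 3.2.2 applies.
\endproclaim

\demo{Proof}
Assume (b).  Every row of $G_\l$ has degree $\deg G_\l$, so $u_\l$ is the
leading coefficient of $G_\l$ and $A$ is asymptotically unital.  Let
$\sigma$ be the sum of the leading terms of the $G_\l$.  This is a central
unit of $\A J$, and $\sigma^{-1}\Phi(x) \equiv x$ for $x \in J^-$.  Hence
$\t(x) = t(\sigma^{-2}\Phi(x))$ is a trace satisfying (3).

We prove that (a) implies (b) by induction on $|\Lambda|$.  Let $\l$ be
minimal and put $G = G_\l$, so that $x \circ y = xGy$ on $\A J_\l$.  By (3),
$G \ne 0$.  Write $G = v^dH$, where $H \in J_\l^-$ has constant term
$u = u^* \ne 0$.  Define $J^0 = J_\l^0$ and $\rho$ as in the proof of
Theorem 3.2.2.

We first show that $u$ is central.  For $y, z \in J_\l$, apply $v^{-d}\t$ to
$$
(I_\l \circ y) \circ z = I_\l \circ (y \circ z).
$$
By (3), $t(uyz) = t(yuz)$.  As $z$ is arbitrary, $uy = yu$.

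Next we show that $u$ is a unit.  Let $X$ and $Y$ range over the basis of
$J^0$.  The finite matrix $(\t(XGY^*))$ is congruent to the identity, so it
is invertible over $\wh\A$.  It is the product of the matrix of $\rho(G)$
and the matrix $(\t(XY^*))$.  Hence $\det \rho(H)$ is a unit of $\wh\A$.

The algebra $\kyu \otimes J^0$ is semisimple by
\cite{7, Proposition 1.1.6}.  So the ideal generated by $u$ has an identity
$e = e^* \ne 0$, which is central, and $u$ is a unit of this ideal.  Let $L$
be the intersection of this ideal with $J^0$.  Then $L$ is an ideal of $J^0$
and $J^0/L$ is torsion-free.  The determinant of $\rho(H)$ on $\A L$
therefore divides $\det \rho(H)$, and so is a unit of $\wh\A$.  This
determinant lies in $\zed[v^{-1}]$, and its constant term
$\det(\rho(u)|_L)$ is nonzero.  That term is thus its leading coefficient,
and equals $\pm 1$.  Hence $Lu = L$.

Since $u \in L$, we have $e'u = u$ for some $e' \in L$, and necessarily
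$e' = e$.  So $e$ lies in $J^0$.  Being central, it has the form $e_0I_\l$,
where $e_0 = \overline{e_0}$ is a nonzero idempotent of $\Gamma(\l)$.  The
integers $\k(b, e_0)$ satisfy
$$
\k(1, e_0) = \k(1, e_0\overline{e_0}) = \sum_b \k(b, e_0)^2,
$$
which forces $e_0 = 1$.  Thus $L = J^0$ and $u$ is a unit.

Now extend scalars to $\wh\A$.  The element
$f = G^{-1} \in \wh\A \otimes J^0$ is an identity for the ideal
$\wh\A \otimes J_\l$ of $\wh\A \otimes_\A A$, so it is a central idempotent
for $\circ$.  Let $X \notin \bc_\l$.  For all $Z \in \bc_\l$ we have
$$
\t((f \circ X) \circ Z^*) = \t(X \circ Z^*) \equiv 0 .
$$
As $f \circ X$ is a finite $\wh\A$-linear combination of elements of
$\bc_\l$, almost orthonormality implies that $\deg(f \circ X) < 0$.
Consequently
$$
\Phi_\l(X) = \Phi_\l(f \circ X) = (f \circ X)G
$$
has degree less than $d$.  This proves (b) for $\l$.

Finally, $\t'(x) = \t(x - f \circ x)$ is a trace that vanishes on $\A J_\l$.
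For $X, Y \notin \bc_\l$ we have $\t((f \circ X) \circ Y^*) \equiv 0$,
because $\deg(f \circ X) < 0$.  So $\t'$ makes the basis of the tabular
algebra $A/\A J_\l$ almost orthonormal.  The maps $\Phi_\mu$ with
$\mu \ne \l$ factor through this quotient, and the inductive hypothesis
completes the proof.
\qed\enddemo

\example{Example 3.4.2}
Local finiteness is needed here too.  Let $\Gamma = \zed[z]$ with its basis
of Chebyshev polynomials \cite{7, Proposition 6.4.2}.  Give
$\Gamma[v, v^{-1}]$ the product $x \circ y = vzxy$, and adjoin an identity
$1_A$.  Define $\t(1_A) = 1$, $\t(z^0) = 0$ and
$\t(z^{n+1}) = v^{-1}\k(1, z^n)$.  This trace makes the basis almost
orthonormal, but the leading coefficient $z$ of the Gram matrix is not a
unit.
\endexample

\head 4. Examples and applications \endhead

\subhead 4.1 The partition algebra \endsubhead

The partition algebra on $n$ strings with parameter $[2]$ is tabular; see
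\cite{7, \S2.1} and \cite{14}.  Here $0 \le \l \le n$, the ring $\Gamma(\l)$
is the group ring of the symmetric group on $\l$ letters, and $M(\l)$
consists of the set partitions of $\{1, \ldots, n\}$ with $\l$ marked
blocks.

Write $|T|$ for the number of blocks of $T$, and $T \vee U$ for the join.
The entry $\lan T, U \ran$ vanishes unless the blocks of $T \vee U$ match
the marked blocks of $T$ bijectively with those of $U$.  In that case it is
$[2]^{|T \vee U| - \l}$ times the resulting permutation.

It follows that $a(T) = |T| - \l$, and that this degree is reached in column
$U$ only if $U = T$ or $U$ strictly refines $T$.  So $u_\l$ is
unitriangular, and Theorem 3.2.2 applies to the diagram basis.  For
$n \ge 2$ the diagonal entries of $G_0$ have different degrees, so neither
this basis nor any modification satisfies (A4).  The generic semisimplicity
of these algebras is well known; the example shows that asymptotic unitality
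is strictly weaker than (A4) in a natural case.

\subhead 4.2 The affine Temperley--Lieb algebra \endsubhead

For $n \ge 3$, the algebra $A = {\Cal D}(\wh A_{n-1})$ of affine
$n$-diagrams is a tabular algebra with trace \cite{7, Theorem 6.4.8}.  Its
table algebras are $\zed[z, z^{-1}]$ and, when $n$ is even, a polynomial
ring.  Theorem 3.2.2 (i) identifies its completion with
$A^\infty((v^{-1}))$.

\proclaim{Proposition 4.2.1}
For every field $F \supseteq \kyu(v)$, the rings $F \otimes_\A A$ and
$F \otimes_\zed A^\infty$ are not isomorphic.
\endproclaim

\demo{Proof}
We compute one Gram determinant (compare \cite{6}).  For $\l = n-2$, the set
$M(\l)$ has $n$ elements $S_i$, indexed modulo $n$, and $C_{S_i,S_i}^1$ is
the generator $E_i$ of \cite{7, \S6.2}.  Multiplying diagrams gives
$\lan S_i, S_i \ran = [2]$ and
$\lan S_i, S_{i+1} \ran = \overline{\lan S_{i+1}, S_i \ran} = z^{m_i}$ for
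some integers $m_i$.  All other entries of $G_\l$ vanish.

Put $m = \sum_i m_i$.  Then
$E_1 \circ E_2 \circ \cdots \circ E_n \circ E_1 = C_{S_1,S_1}^{z^m}$.  This
diagram moves each propagating edge two places along, so $m \ne 0$.
Therefore
$$
\det G_\l = c + (-1)^{n-1}(z^m + z^{-m}) \qquad (c \in \A)
$$
is not a unit of $F[z, z^{-1}]$.  The rings $F \otimes \Gamma(\mu)$ are
domains, so Theorem 3.2.2 (iii) applies.
\qed\enddemo

\subhead 4.3 Sub-tabular algebras \endsubhead

A {\it sub-tabular algebra} is a subalgebra spanned by part of a tabular
basis \cite{7, \S7}.  It need not be tabular.  Examples related to Hecke
algebras of types $B$ and $I$ are given in \cite{8}.

\proclaim{Proposition 4.3.1}
Let $A$ satisfy {\rm (A4)}, and let $A'$ be a subalgebra spanned by a
$*$-stable subset $B'$ of the basis.  Then $J' = \zed B'$ is a subring of
$J$ with an identity $p$, and $x \mapsto \Phi(x)p$ is an injective
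homomorphism $A' \to \A J'$.  It becomes an isomorphism after completion.
If the table algebras are locally finite, it becomes an isomorphism after
inverting one monic polynomial.
\endproclaim

\demo{Proof}
By Proposition 2.1.1 (b), $J'$ is closed under matrix multiplication.  If
$X = C_{S,T}^b \in B'$, then $C_{S,S}^1$ occurs in $XX^*$ and $C_{T,T}^1$
occurs in $X^*X$.  So the sum $p$ of the elements $C_{S,S}^1$ lying in $B'$
is an identity for $J'$.

For $x \in A'$ we have $\Phi(x)p = \sum_\l (x \circ p_\l)_\l \in \A J'$.
Hence $\Phi(x)p = p\Phi(x)p$, and the map is multiplicative.  It is
triangular, and its diagonal blocks are right multiplication by the elements
$pG_\l p \in \A J'$, which have leading coefficients $p_\l$.  These elements
are invertible after completion, which gives the injectivity and the first
isomorphism.

In the locally finite case, the coefficients of $pG_\l p$ generate a ring of
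finite rank with identity $p_\l$.  Right multiplication by $pG_\l p$ on this
ring, with scalars extended to $\A$, has a determinant with leading
coefficient $1$.  Inverting these determinants makes every diagonal block
bijective.
\qed\enddemo

\head 5. Concluding remarks \endhead

Theorem 3.3.1 relies on positivity, and so concerns fields of characteristic
zero.  Theorem 3.2.2 (ii) holds in every characteristic, but we have not
determined the largest class of table algebras for which it holds over
${\Bbb F}_p(v)$.

The trace in (A5) is never unique, since it may be multiplied by
$1 + v^{-1}$.  Theorem 2.2.1 singles out one that is determined by the cell
representations.  It need not be a Markov trace, and the relationship
between tabular traces and Markov traces, raised in \cite{7, \S7}, is not
addressed here.

\Refs

\ref\no 1 \by Z. Arad and H.I. Blau
\paper On table algebras and applications to finite group theory
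\jour J. Algebra \vol 138 \yr 1991 \pages 137--185 \endref

\ref\no 2 \by P.A.A.B. Carvalho, S. Koenig, C. Lomp and A. Shalile
\paper Ring theoretical properties of affine cellular algebras
\finalinfo arXiv:1609.01771 \endref

\ref\no 3 \by E. Formanek
\paper A problem of Herstein on group rings
\jour Canad. Math. Bull. \vol 17 \yr 1974 \pages 201--202 \endref

\ref\no 4 \by M. Geck
\paper Leading coefficients and cellular bases of Hecke algebras
\finalinfo arXiv:0803.0842 \endref

\ref\no 5 \by J.J. Graham and G.I. Lehrer
\paper Cellular algebras
\jour Invent. Math. \vol 123 \yr 1996 \pages 1--34 \endref

\ref\no 6 \by J.J. Graham and G.I. Lehrer
\paper The representation theory of affine Temperley--Lieb algebras
\jour Enseign. Math. \vol 44 \yr 1998 \pages 173--218 \endref

\ref\no 7 \by R.M. Green
\paper Tabular algebras and their asymptotic versions
\jour J. Algebra \vol 252 \yr 2002 \pages 27--64 \endref

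\ref\no 8 \by R.M. Green
\paper On planar algebras arising from hypergroups
\finalinfo arXiv:math/0209224 \endref

\ref\no 9 \by R.M. Green
\paper Standard modules for tabular algebras
\finalinfo arXiv:math/0210323 \endref

\ref\no 10 \by J. Guilhot and J. Parkinson
\paper A proof of Lusztig's conjectures for affine type $G_2$ with arbitrary
parameters
\finalinfo arXiv:1711.06551 \endref

\ref\no 11 \by S. K\"onig and C.C. Xi
\paper Cellular algebras: inflations and Morita equivalences
\jour J. London Math. Soc. \vol 60 \yr 1999 \pages 700--722 \endref

\ref\no 12 \by G. Lusztig
\paper Cells in affine Weyl groups, II
\jour J. Algebra \vol 109 \yr 1987 \pages 536--548 \endref

\ref\no 13 \by G. Lusztig
\paper Quantum groups at $v = \infty$
\inbook Functional analysis on the eve of the 21st century, Vol. 1
\bookinfo Progr. Math. 131 \publ Birkh\"auser \yr 1995 \pages 199--221
\endref

\ref\no 14 \by C.C. Xi
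\paper Partition algebras are cellular
\jour Compositio Math. \vol 119 \yr 1999 \pages 99--109 \endref

\endRefs
\enddocument
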